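\documentclass[aip,jcp,amsmath,amssymb,reprint]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Work statistics of many-body systems under slow and irregular driving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the full counting statistics of work for lattice systems whose stochastic dynamics forgets its initial state locally. These include every finite-level system with an irreducible rate matrix and the Ising ferromagnet away from its phase transition line. If the energy per site changes by at most $\delta$ per unit time, the work generating function has no zeros in a disc of radius proportional to $1/\delta$, and the fluctuation-dissipation relation holds with relative error $O(\beta\delta)$. The constants do not depend on the size of the system or the duration, and the protocol need only be measurable. For smooth protocols we prove the adiabatic approximation with an error of optimal order in size and duration. Its geometric phase equals $\beta/2$ times the derivative of the dissipative part of its dynamical phase, which extends a relation of Gu to all cumulants.
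\end{abstract}

\maketitle

\section{Introduction}

An infinitely slow isothermal process costs the free energy difference $\Delta F$ in every realization. At finite speed the work $W$ acquires a variance $\sigma^2$, and its mean exceeds $\Delta F$ by the dissipated work $W_\text{diss}$. Near equilibrium the two effects are tied together by the fluctuation-dissipation relation (FDR)
\begin{equation}
\label{eq:fdr}
W_\text{diss}\simeq\tfrac12\beta\sigma^2 ,
\end{equation}
where $\beta$ is the inverse temperature of the bath.

Four approaches lead to Eq.~\eqref{eq:fdr}. The first expands in the inverse duration $1/\tau$ of a smooth protocol \cite{Speck,Hoppenau,Mandal}. It yields the friction tensor \cite{Sivak} and a correction cubic in the velocity \cite{Blaber}. Its most recent form is due to Xu, Qiao and Quan \cite{Xu}, who derived by field-theoretic methods the leading term, of order $\tau^{1-n}$, of the $n$-th cumulant for gapped Langevin systems. The second approach expands in the amplitude of the drive \cite{Naze}. The third replaces the protocol by small steps separated by complete relaxation \cite{Scandi}.

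The fourth is the adiabatic approximation for counting statistics \cite{Sinitsyn}. Gu \cite{Gu} applied it to work and split the cumulant generating function into a dynamical phase $\K_\text{dyn}$ and a geometric phase $\K_\text{geo}$. The FDR then becomes a relation between derivatives at zero counting field,
\begin{equation}
\label{eq:gu}
\K^{(1)}_\text{geo}=\tfrac12\beta\,\K^{(2)}_\text{dyn}.
\end{equation}
That paper asks whether higher cumulants obey similar relations.

Each approach needs a protocol of a special type, and none of these works controls the error as the system grows. Size is a real obstacle. At any fixed speed, the state of a large system is nearly orthogonal to the instantaneous equilibrium state. For quantum spin systems this difficulty was overcome by Bachmann, De Roeck and Fraas \cite{BDF}. Probability theory offers bounds on cumulants in terms of the variance for inhomogeneous Markov chains \cite{Saulis,Dolgopyat}, but their constants depend on the contraction of the whole chain and deteriorate with the volume.

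Is there one small parameter that controls the FDR for all protocols and all sizes? Does the adiabatic approximation survive the thermodynamic limit? Does Eq.~\eqref{eq:gu} extend to every cumulant? We answer all three questions affirmatively, under a local mixing condition.

Our main tool is a space-time cluster expansion. Such expansions are known for weakly coupled particle systems \cite{Maes}. Building one from the loss of memory of Glauber dynamics \cite{Lubetzky} is an idea of Ott \cite{Ott}, who used it to prove analyticity of the equilibrium Ising pressure. We apply that idea to driven trajectories. The new steps are a remainder estimate that is quadratic in the local strength of the drive, a matching lower bound on the variance, and a representation of the adiabatic error as a covariance between past and future.

\section{Full Counting Statistics of Work}

Consider $N=L^d$ sites on the torus $(\mathbb Z/L\mathbb Z)^d$, with distances in the maximum norm. Each site has $q$ states, which are the vertices of a fixed connected graph. A \emph{move} $x\to y$ at site $i$ changes the state of $i$ along an edge of this graph. Moves occur at rates $R_t(x\to y)\in[k_-,k_+]$, with $k_->0$, and there are no other transitions. The rates obey detailed balance for the energy $H_t$,
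\begin{equation}
R_t(x\to y)\,e^{-\beta H_t(x)}=R_t(y\to x)\,e^{-\beta H_t(y)} .
\end{equation}
The rate and the energy change of a move at $i$ depend only on the sites within a distance $r\ge1$ of $i$. There are at most $n_r=(2r+1)^d$ such sites. The case $L=1$ is the finite-level system of Ref.~\onlinecite{Gu}.

We assume only that $H_t$ and $R_t$ are bounded and measurable in $t$, and constant for $t<0$ and for $t>\tau$. Call the two constant energies $H_\text{in}$ and $H_\text{fin}$. The trajectory $X_t$ is defined for all real $t$ and is in equilibrium for $t\le0$. Since $\dot H_t$ need not exist, we define work by the first law,
\begin{align}
W={}&H_\text{fin}(X_\tau)-H_\text{in}(X_0)\nonumber\\
&-\sum_{0<t\le\tau}\big[H_t(X_t)-H_t(X_{t-})\big].
\label{eq:W}
\end{align}
For a smooth protocol this equals $\int\dot H_t(X_t)\,\dd t$. Enlarging the time window does not change it. The cumulants $\kappa_n$ are generated by
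\begin{equation}
\K(\theta)=\ln\langle e^{\theta W}\rangle ,
\end{equation}
with complex counting field $\theta$. A superscript $(n)$ denotes the $n$-th derivative at $\theta=0$.

By detailed balance, the density of a path times $e^{-\beta(W-\Delta F)}$ is the density of the reversed path under the reversed protocol \cite{Crooks}. This needs no regularity in $t$. Summing over paths gives the Jarzynski equality \cite{Jarzynski},
\begin{equation}
\label{eq:jar}
\K(-\beta)=-\beta\Delta F .
\end{equation}

To measure the drive, let $\|H\|_i$ be the largest value of $|H(y)-H(x)|$ over moves $x\to y$ at $i$. Define
\begin{align}
\delta&=\sup_i\ \sup_{|t-s|\le1}\|H_t-H_s\|_i ,\\
Q&=\sum_i\iint_{|t-s|\le1}\|H_t-H_s\|_i^2\,\dd s\,\dd t ,
\end{align}
where $s$ and $t$ range over the real line. Note that $\delta$ is an energy per site. The total energy may change by much more than $\beta^{-1}$ per unit time while $\beta\delta$ is small.

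To state the mixing condition, we generate the dynamics by independent Poisson clocks of rate $\nu$, one per site. Each ring carries an independent uniform mark. At a ring, the site is updated by a rule that depends on the time, the mark and the states within distance $r$. Any rule that reproduces the rates is allowed. Start one copy of the system from every configuration at time $s$, and run all copies with the same rings and marks. Let $\xi(T)$ be the probability that they do not all agree at site $i$ at time $s+T$, maximized over $i$ and $s$. We assume the \emph{forgetting condition}
\begin{equation}
\label{eq:forget}
T^d\,\xi(T)\le c_0\quad\text{for some integer }T\ge T_0 .
\end{equation}
Here $c_0$ and $T_0$ depend only on $d,r,\nu$ and are fixed in the Appendix. Section~\ref{sect:example} verifies the condition for three classes of systems.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d,r,q,k_\pm,\nu$ and $T$. In particular they do not depend on $N$, on $\tau$ or on the shape of the protocol.

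\section{Main results}

Our first result holds for every protocol.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume Eq.~\eqref{eq:forget}. Then $\langle e^{\theta W}\rangle\neq0$ for $|\theta|\le c/\delta$, and}
\begin{gather}
cQ\le\sigma^2\le CQ,\label{eq:twosided}\\
|\kappa_n|\le n!\,(C\delta)^{n-2}\sigma^2\qquad(n\ge3).\label{eq:cum}
\end{gather}
\emph{If $\sigma>0$, the distribution function of $(W-\langle W\rangle)/\sigma$ differs from the standard Gaussian one by at most $C\delta/\sigma$. If $\beta\delta\le c$, then for every $m\ge2$}
\begin{equation}
\label{eq:hier}
\Big|W_\text{diss}-\sum_{n=2}^m\frac{(-1)^n\beta^{n-1}}{n!}\kappa_n\Big|\le(C\beta\delta)^{m-1}\beta\sigma^2 .
\end{equation}
\emph{In particular, $W_\text{diss}=\frac12\beta\sigma^2\,[1+O(\beta\delta)]$.}
\medskip

The errors are relative to the actual variance, however small or large it is.

For the proof, cut the torus into blocks of side less than $2\ell$, where the length $\ell$ is of order $T$ and is specified in the Appendix. A \emph{cell} $v=(b,k)$ is a block $b$ during the time slab $(kT,(k+1)T]$. The distance between two cells is the maximum-norm distance between their block and slab indices. A \emph{local variable} of $v$ is a function of the rings in $v$ and of the trajectory within distance $r$ of $b$ during $[kT,(k+1)T]$. The following lemma is proved in the Appendix.

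\medskip\noindent\textbf{Lemma.} \emph{Assume Eq.~\eqref{eq:forget}. There is $\eta>0$, depending only on $d$, with the following property. Let $f_v$ be complex local variables, nonzero for finitely many cells. Suppose that $|f_v|\le g_v$, where $g_v$ depends only on the rings in $v$ and $\langle g_v\rangle\le\eta$. Then $Z=\langle\prod_v(1+f_v)\rangle$ is nonzero, and}
\begin{equation}
\label{eq:lemA}
\Big|\ln Z-\sum_v\langle f_v\rangle\Big|\le\eta^{-2}\sum_v\langle g_v\rangle^2 .
\end{equation}
\emph{This logarithm is analytic in parameters on which the $f_v$ depend analytically with fixed $g_v$. If two such parameters $z_1,z_2$, with $|z_1|,|z_2|\le\epsilon$, enter only $f_u$ and only $f_v$ respectively, then}
\begin{equation}
\label{eq:lemB}
\big|\partial_{z_1}\partial_{z_2}\ln Z\big|_{z_1=z_2=0}\le\epsilon^{-2}e^{-\dist(u,v)/4}.
\end{equation}
\medskip

We first write the work as a sum of small local variables. Let $H$ be any function whose changes under moves have range $r$. Order the sites and switch them one at a time from a reference state to their states in $x$. This gives
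\begin{equation}
\label{eq:tele}
H(x)=\text{const}+\sum_i H^{[i]}(x),\qquad|H^{[i]}|\le q\|H\|_i ,
\end{equation}
where $H^{[i]}$ is linear in $H$ and depends only on the sites within distance $r$ of $i$.

Let $\bar H_k$ be the time average of $H_t$ over slab $k$. The jumps of $\bar H_k(X_t)$ within that slab telescope. Hence Eq.~\eqref{eq:W} becomes $W=\text{const}+\sum_vW_v$, where
\begin{align}
W_v={}&\sum_{i\in b}(\bar H_k-\bar H_{k-1})^{[i]}(X_{kT})\nonumber\\
&-\sum_{\text{jumps in }v}\big[H_t-\bar H_k\big]_{X_{t-}}^{X_t}.
\end{align}
Only finitely many $W_v$ are nonzero. Put
\begin{equation*}
a_v=q\sum_{i\in b}\|\bar H_k-\bar H_{k-1}\|_i,\qquad y_i(t)=\|H_t-\bar H_k\|_i .
\end{equation*}
Both are at most $C\delta$. Every jump occurs at a ring, so
\begin{equation}
|W_v|\le Y_v\equiv a_v+\sum_{\text{rings }(i,t)\in v}y_i(t).
\end{equation}

The quantity $Q_v=a_v^2+\sum_{i\in b}\int y_i^2\,\dd t$, integrated over the slab, satisfies
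\begin{equation}
Q_v\le C\delta^2,\qquad\sum_vQ_v\le CQ .
\end{equation}
For the second inequality, the convexity of $\|\cdot\|_i^2$ bounds the sum by a constant times $\sum_i\iint_{|t-s|\le2T}\|H_t-H_s\|_i^2$. Splitting $[s,t]$ into $2T$ equal parts and using the Cauchy-Schwarz inequality bounds this by $(2T)^3Q$.

For $|\theta|\delta\le1$, the exponential formula for Poisson processes gives
\begin{align}
\ln\langle e^{|\theta|Y_v}\rangle&=|\theta|a_v+\nu\sum_{i\in b}\int\big(e^{|\theta|y_i}-1\big)\dd t\nonumber\\
&=|\theta|\langle Y_v\rangle+O(|\theta|^2Q_v),
\end{align}
and $\langle Y_v\rangle\le CQ_v^{1/2}$. Take $f_v=e^{\theta W_v}-1$ and $g_v=e^{|\theta|Y_v}-1$. Then $\langle g_v\rangle\le C|\theta|Q_v^{1/2}$, which is at most $\eta$ when $|\theta|\le c/\delta$. Moreover,
\begin{equation*}
|\langle f_v\rangle-\theta\langle W_v\rangle|\le\langle g_v-|\theta|Y_v\rangle\le C|\theta|^2Q_v .
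\end{equation*}
The Lemma now shows that $\K$ is analytic in this disc and that
\begin{equation}
\label{eq:key}
|\K(\theta)-\theta\langle W\rangle|\le C|\theta|^2Q .
\end{equation}

Letting $\theta\to0$ gives $\sigma^2\le CQ$. The opposite inequality is proved in the Appendix, by comparing a site at rest with a site that makes one excursion. We may therefore replace $Q$ by $\sigma^2$ in Eq.~\eqref{eq:key}, and Cauchy's estimate on the circle $|\theta|=c/\delta$ gives Eq.~\eqref{eq:cum}. If $\beta\delta$ is small enough, the point $-\beta$ lies well inside the disc. Inserting the Taylor series of $\K$ into Eq.~\eqref{eq:jar} and summing its tail gives Eq.~\eqref{eq:hier}.

Finally, by Eq.~\eqref{eq:cum}, the characteristic function of the standardized work at argument $u$ differs from $e^{-u^2/2}$ by at most $C(\delta/\sigma)|u|^3e^{-u^2/4}$ when $|u|\le c\sigma/\delta$. Esseen's smoothing inequality \cite{Feller} then gives the Gaussian approximation. This proves Theorem 1.

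Next we turn to smooth protocols and the adiabatic approximation. Label the energy and the rates by $s=t/\tau\in[0,1]$, with $\tau\ge1$, and write $V_s=\partial_sH_s$. We make three assumptions.
\begin{enumerate}
\item $H_s$ is $C^2$ and $R_s$ is $C^1$, with $\|V_s\|_i$, $\|\partial_sV_s\|_i$ and $|\partial_sR_s|$ at most $M$.
\item $V_0=V_1=0$. This removes the boundary terms of Ref.~\onlinecite{Gu}.
\item Equation~\eqref{eq:forget} holds, with the same $T$, for every schedule $s(t)$ with $|\dot s|\le1/\tau$.
\end{enumerate}
In this part the constants may also depend on $M$ and $\beta$.

Let $\pi_s$ be the Gibbs state, $F_s$ the free energy and $\mathcal L_s$ the generator acting on observables. We write $\pi_s(f)$ for the mean of $f$. Put $z=\theta/\tau$. For real $z$, the operator $\mathcal L_s+zV_s$ is self-adjoint with respect to $\pi_s$. Its largest eigenvalue $\lambda_s(z)$ is simple and has a positive eigenfunction $\phi_s$, which we normalize by $\pi_s(\phi_s^2)=1$. The tilted rate matrix of Ref.~\onlinecite{Gu} is the transpose of this operator, with left eigenvector $\phi_s$ and right eigenvector $\pi_s\phi_s$. The two phases are therefore
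\begin{align}
\K_\text{dyn}&=\tau\int_0^1\lambda_s(\theta/\tau)\,\dd s,\\
\K_\text{geo}&=-\int_0^1\sum_x\phi_s\,\partial_s(\pi_s\phi_s)\,\dd s .
\end{align}

\medskip\noindent\textbf{Theorem 2.} \emph{Under these assumptions both phases extend analytically to $|\theta|\le c\tau$. In this disc,}
\begin{gather}
\K_\text{geo}(\theta)=\tfrac12\beta\big[\partial_\theta\K_\text{dyn}(\theta)-\Delta F\big],\label{eq:geo}\\
\big|\K-\K_\text{dyn}-\K_\text{geo}\big|\le CN|\theta|/\tau^2 .\label{eq:adiab}
\end{gather}
\emph{Consequently, for every $n\ge1$,}
\begin{gather}
\K^{(n)}_\text{geo}=\tfrac12\beta\,\K^{(n+1)}_\text{dyn},\label{eq:all}\\
\big|\kappa_n-\K^{(n)}_\text{dyn}-\tfrac12\beta\,\K^{(n+1)}_\text{dyn}\big|\le\frac{n!\,C^nN}{\tau^{n+1}} .\label{eq:kn}
\end{gather}
\medskip

To prove Eq.~\eqref{eq:geo}, differentiate the normalization $\pi_s(\phi_s^2)=1$. It shows that $\K_\text{geo}=\int\pi_s(\phi_s\partial_s\phi_s)\,\dd s$. Since $\partial_s\pi_s=-\beta(V_s-\partial_sF_s)\pi_s$, it also gives
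\begin{equation}
2\pi_s(\phi_s\partial_s\phi_s)=\beta\big[\pi_s(\phi_s^2V_s)-\partial_sF_s\big].
\end{equation}
By the Hellmann-Feynman formula, $\pi_s(\phi_s^2V_s)=\partial_z\lambda_s$. Integrating over $s$ yields Eq.~\eqref{eq:geo} for real $\theta$.

Now let $\mu_t(f)=\langle f(X_t)\exp(z\int_0^tV)\rangle$, with $V$ evaluated along the trajectory. It obeys $\partial_t\mu_t(f)=\mu_t((\mathcal L_s+zV_s)f)$. Hence
\begin{equation}
\frac{\dd}{\dd t}\ln\mu_t(\phi_{t/\tau})=\lambda_s+\frac1\tau\frac{\mu_t(\partial_s\phi_s)}{\mu_t(\phi_s)} .
\end{equation}
Because $\phi_0=\phi_1=1$, integration gives the exact identity
\begin{gather}
\K=\K_\text{dyn}+\K_\text{geo}+\int_0^1E(s,z)\,\dd s,\label{eq:exact}\\
E(s,z)=\frac{\mu_{\tau s}(\partial_s\phi_s)}{\mu_{\tau s}(\phi_s)}-\pi_s(\phi_s\partial_s\phi_s).\label{eq:E}
\end{gather}

The Appendix shows that $\lambda_s$ and $E$ extend analytically to $|z|\le c$, with $|\lambda_s|\le CN$ and $|E|\le CN/\tau$. Theorem 1 applies with $\delta\le M/\tau$, so $\K$ is analytic as well, and Eq.~\eqref{eq:exact} holds in the whole disc. Since $E(s,0)=0$, the Schwarz lemma improves the bound to $|E|\le CN|z|/\tau$. This is Eq.~\eqref{eq:adiab}, and Cauchy's estimate gives Eq.~\eqref{eq:kn}. Theorem 2 is proved.

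Equation~\eqref{eq:all} answers the question of Ref.~\onlinecite{Gu} and reduces to Eq.~\eqref{eq:gu} for $n=1$. The term $\K_\text{dyn}^{(n)}=O(N\tau^{1-n})$ in Eq.~\eqref{eq:kn} is the analog of the leading term of Ref.~\onlinecite{Xu}. We now see that the first correction to each cumulant is fixed by the leading term of the next one.

The two theorems together give one more order for the mean. Insert Eq.~\eqref{eq:kn} for $n=2,3$ into Eq.~\eqref{eq:hier} with $m=3$, and use $Q\le CN/\tau$. For large $\tau$ this gives
\begin{equation}
\label{eq:second}
W_\text{diss}=\frac\beta2\K^{(2)}_\text{dyn}+\frac{\beta^2}{12}\K^{(3)}_\text{dyn}+O\Big(\frac N{\tau^3}\Big).
\end{equation}
The first term is the friction-tensor expression of Refs.~\onlinecite{Sivak,Gu}. The second is a cubic correction of the kind introduced in Ref.~\onlinecite{Blaber}, here with an error bound valid at every size. Whenever its coefficient is nonzero, it shows that the order of the error in Eq.~\eqref{eq:adiab} cannot be improved.

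\section{Example}
\label{sect:example}

We first verify the forgetting condition in three cases.

\emph{Finite-level systems.} Let $L=1$. At each ring, choose an oriented edge uniformly. If the system is at its origin, make the move with probability $R_t/k_+$. A suitable sequence of $q-1$ moves along a spanning tree sends every state to the root. In each unit of time this sequence occurs with probability at least $c$, so $\xi(T)\le(1-c)^T$ for every protocol.

\emph{Weak interactions of any sign.} Take two states per site and the heat-bath rule, which sets $x_i=+1$ when the mark is below the conditional Gibbs probability of $+1$. Suppose that this probability varies by at most $\omega<1/n_r$ as the other spins change. With probability at least $1-\omega$, a ring then reads no spins. The sites on which a given spin depends, traced backward in time, are dominated by a subcritical branching process. Hence $\xi(T)\le e^{-\nu(1-n_r\omega)T}$ for every protocol with this property.

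\emph{The Ising ferromagnet.} Let
\begin{equation}
H_t=-J(t)\sum_{\langle ij\rangle}x_ix_j-h(t)\sum_ix_i ,
\end{equation}
with $J\ge0$ and the heat-bath rule. Suppose that $(J,h)$ stays in a compact subset of the region where $h\ne0$ or $\beta J$ is below its critical value. In this region the Gibbs state on $\mathbb Z^d$ is exponentially weakly mixing \cite{ABF,Ott}. For monotone dynamics, weak mixing implies that the magnetizations started from all plus and from all minus approach each other exponentially fast \cite{MO}. By monotonicity half their difference is $\xi(T)$, which thus decays exponentially for frozen parameters on $\mathbb Z^d$.

One value of $T$ serves the whole compact set. Indeed, a disagreement at time $2T$ requires that the second half of the evolution fails to forget. It also requires a disagreement at time $T$ within distance $CT$, unless there is a long chain of rings as in the Appendix. The two halves are independent, so
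\begin{equation}
\xi(2T)\le(CT)^d\xi(T)^2+e^{-cT},
\end{equation}
with constants depending only on $d$ and $\nu$. A sufficiently small bound on $T^d\xi(T)$ at a large $T$ therefore persists at $2T,4T,\dots$.

At fixed $T$, the expected number of rings that can influence a site is finite. A small change of parameters alters each of them with proportionally small probability, so $\xi(T)$ is continuous in the parameters. Compactness gives a power of two $T\ge T_0$ with $T^d\xi(T)\le c_0/2$ on the whole set. For the same reason, passing to a large torus and letting the parameters drift by $O(\delta T)$ change $\xi(T)$ arbitrarily little. Thus Eq.~\eqref{eq:forget} holds for all $L\ge L_0$ and $\delta\le\delta_0$.

As an application, keep $\beta J$ subcritical and take $h(t)=\tilde h(t/\tau)$. Here $\tilde h$ is any continuous function on $[0,1]$, extended by constants. Then $\delta\to0$ as $\tau\to\infty$. The FDR therefore becomes exact, uniformly in $N$, for \emph{every} continuous protocol. Put $\Omega(u)=\int|\tilde h(s+u)-\tilde h(s)|^2\dd s$. For large $\tau$, Theorem 1 gives
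\begin{equation}
W_\text{diss}\asymp\beta Q=8\beta N\tau^2\int_0^{1/\tau}\Omega(u)\,\dd u ,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below. As $u\to0$, $\Omega(u)/u^2$ tends to $\int(\partial_s\tilde h)^2\dd s$ if $\tilde h$ has a square-integrable weak derivative, and to infinity otherwise. So the familiar law $W_\text{diss}=O(N/\tau)$ holds if and only if the velocity is square integrable.

For the Weierstrass protocol
\begin{equation*}
\tilde h(s)=\sum_{n\ge0}2^{-\alpha n}\cos(2^{n+1}\pi s),\qquad0<\alpha<1,
\end{equation*}
one has $\delta=O(\tau^{-\alpha})$. Parseval's identity gives
\begin{equation*}
\Omega(u)=2\sum_n4^{-\alpha n}\sin^2(2^n\pi u)+O(u^{1+2\alpha})\asymp u^{2\alpha}.
\end{equation*}
Therefore
\begin{equation}
W_\text{diss}\asymp\beta N\tau^{1-2\alpha},\qquad\frac{2W_\text{diss}}{\beta\sigma^2}=1+O(\tau^{-\alpha}).
\end{equation}
The work is Gaussian up to $O((N\tau)^{-1/2})$ for every $\alpha$. For $\alpha<1/2$, slowing the process makes the dissipation diverge, and yet the FDR becomes exact.

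Lastly, the powers of $\delta$ in Theorem 1 are optimal. Take $N$ independent two-level units, and suddenly raise one level of each by $\delta$. If $f$ is the equilibrium occupation of that level, then
\begin{equation}
\langle e^{\theta W}\rangle=(1-f+fe^{\theta\delta})^N .
\end{equation}
This vanishes at $\theta\delta=\ln[(1-f)/f]+i\pi$. The third cumulant is $(1-2f)\delta\sigma^2$, so
\begin{equation*}
\frac{2W_\text{diss}}{\beta\sigma^2}=1-\frac{1-2f}{3}\beta\delta+O(\beta^2\delta^2).
\end{equation*}
The work takes values on a lattice of spacing $\delta$, so for large $N$ its distance from the Gaussian is of order $\delta/\sigma$.

\section{Conclusion}

The FDR is controlled by a single local quantity, the change of energy per site in a microscopic time. Under the forgetting condition, this quantity bounds every higher cumulant relative to the variance, whatever the size of the system, the duration or the regularity of the protocol. For smooth driving the adiabatic approximation holds uniformly in the volume, and its two phases are linked at all orders by
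\begin{equation*}
\K_\text{geo}=\tfrac12\beta\,\big(\partial_\theta\K_\text{dyn}-\Delta F\big).
\end{equation*}

The proofs require finitely many states per site and local loss of memory. They do not cover critical points, phase coexistence or dynamics with conservation laws. It remains open whether Eq.~\eqref{eq:forget} can be replaced by exponential relaxation of local averages for systems without monotonicity, and whether similar bounds hold for open quantum lattices.

\section*{Data Availability Statement}
This work is analytical, and no data were generated.

\appendix
\section{}

\emph{Good and bad cells.} Put $m=\lceil2e^2n_r\nu T\rceil$ and $\ell=2rm$. Cut each coordinate circle into arcs with lengths in $[\ell,2\ell)$, or leave it whole if $L<\ell$. The blocks are the products of these arcs. For a set $S$ of cells, let $S^j$ be the set of cells within distance $j$ of $S$.

A \emph{chain} is a sequence of rings at increasing times whose consecutive sites are within distance $r$. Let $b^+$ be the set of sites within distance $\ell$ of the block $b$. Call the cell $v=(b,k)$ \emph{good} if both of the following hold, and \emph{bad} otherwise.
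\begin{enumerate}
\item There is no chain of $m$ rings in $b^+$ during $((k-1)T,(k+1)T]$.
\item All copies started at time $(k-1)T$ agree at time $kT$ on the sites within distance $\ell/2$ of $b$.
\end{enumerate}

Dependence propagates backward in time only along chains. Under the first condition it travels less than $rm=\ell/2$. So the rings in $\{v\}^1$, with their marks, decide whether $v$ is good. If it is, they also determine the trajectory in $b$ during $[kT,(k+1)T]$.

The expected number of chains of $m$ rings is at most $|b^+|(2n_r\nu T)^m/m!\le(4\ell)^de^{-m}$. Hence
\begin{equation}
P(v\text{ bad})\le(4\ell)^d\,[e^{-m}+\xi(T)].
\end{equation}
Let $p>0$ be a small constant, depending only on $d$, to be fixed below. Since $\ell/T$ is bounded, we can choose $T_0$ and $c_0$ so that this probability is at most $p^{5^{d+1}}$.

Cells at mutual distances greater than 2 are good or bad independently. Any finite set $D$ contains at least $|D|/5^{d+1}$ such cells. Therefore
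\begin{equation}
\label{eq:peierls}
P(\text{all cells of }D\text{ are bad})\le p^{|D|}.
\end{equation}
In a graph of degree at most $\Delta$, at most $(e\Delta)^n$ connected sets of size $n$ contain a given vertex. So for small $p$ all clusters of adjacent bad cells are almost surely finite.

\emph{Proof of the Lemma.} Expand $Z=\sum_S\langle\prod_{v\in S}f_v\rangle$, where $S$ ranges over sets of cells with $f_v\not\equiv0$. Let $D(S)$ be the union of the bad clusters that meet $S^1$. Its possible values are the finite sets $D$ all of whose connected components meet $S^1$. For such a set, the event $D(S)=D$ says that the cells of $D$ are bad and those of $(S\cup D)^1\setminus D$ are good.

This event depends only on the rings in $(S\cup D)^2$. When it occurs, the same rings determine the trajectory in all of $(S\cup D)^1$. We have shown this for the good cells. For the cells of $D$, process their finitely many rings in chronological order. Every initial state and every state that is read belongs to a cell of $(S\cup D)^1$ and is already known. Thus these rings also determine $\prod_{v\in S}f_v$.

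Split $S\cup D$ into components, joining cells at distance at most 4. Different components depend on disjoint sets of rings, so the expectation factorizes. Call a pair $\gamma=(S,D)$ with exactly one component a \emph{polymer}. Its support is $S\cup D$, and $|\gamma|$ is the size of the support. Two polymers are \emph{compatible} if their supports are at distance greater than 4. Then $Z$ is the sum, over families of pairwise compatible polymers, of the products of the weights
\begin{equation}
w(\gamma)=\Big\langle\mathbf 1_{D(S)=D}\prod_{v\in S}f_v\Big\rangle .
\end{equation}

The $g_v$ with $v\in S$ are independent of one another and of the status of the cells in $D\setminus S^1$. Also $|D\cap S^1|\le3^{d+1}|S|$. Set $\eta=p^{1+3^{d+1}}$ and $\rho_v=\langle g_v\rangle/\eta\le1$. Equation~\eqref{eq:peierls} then gives
\begin{equation}
\label{eq:weight}
|w(\gamma)|\le p^{|D\setminus S^1|}\prod_{v\in S}\eta\rho_v\le p^{|\gamma|}\prod_{v\in S}\rho_v .
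\end{equation}
At most $(3e\,9^{d+1})^n$ polymers of size $n$ contain a given cell $u$. We fix $p$ so small that
\begin{equation}
\label{eq:KP}
\sum_{\gamma\ni u}(e^2p)^{|\gamma|}\le9^{-(d+1)} .
\end{equation}

We use the Koteck\'y-Preiss criterion \cite{KP} in the form of Theorem 1 of Ref.~\onlinecite{Ueltschi}. Suppose that $|w|\le\hat w$, that $a\ge0$ satisfies $\sum_\gamma\hat w(\gamma)e^{a(\gamma)}<\infty$, and that for each $\gamma$ the sum of $\hat we^{a}$ over the polymers incompatible with $\gamma$ is at most $a(\gamma)$. Then $Z$ is the exponential of the absolutely convergent series
\begin{equation}
\label{eq:cluster}
\sum_{n\ge1}\sum_{\gamma_1,\dots,\gamma_n}\Phi(\gamma_1,\dots,\gamma_n)\prod_{j=1}^nw(\gamma_j).
\end{equation}
The Ursell function $\Phi$ is symmetric, equals 1 for $n=1$, and vanishes unless the incompatibility graph of its arguments is connected. Moreover,
\begin{equation*}
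\sum_{n\ge1}n\sum_{\gamma_2,\dots,\gamma_n}|\Phi|\prod_{j=2}^n\hat w(\gamma_j)\le e^{a(\gamma_1)} .
\end{equation*}

By Eq.~\eqref{eq:KP}, the hypotheses hold with $\hat w=(ep)^{|\gamma|}$ and $a=|\gamma|$. The total sum is finite because every polymer meets a fixed finite set of cells. It follows that, for each cell $u$,
\begin{equation}
\label{eq:pinned}
\sum_{\text{tuples containing }u}|\Phi|\prod_j(ep)^{|\gamma_j|}\le1 .
\end{equation}
The series \eqref{eq:cluster} defines $\ln Z$. It converges uniformly, which gives the analyticity.

The terms with $n=1$ and $S=\{v\}$ sum to $\langle f_v\rangle$. Every other term carries at least two factors $\rho$ in Eq.~\eqref{eq:weight}. Their product is at most the sum of $\rho_u^2$ over the cells $u$ of the tuple. By Eq.~\eqref{eq:pinned}, these terms total at most $\sum_u\rho_u^2$, which is Eq.~\eqref{eq:lemA}.

Only tuples containing both $u$ and $v$ contribute to the mixed derivative. They satisfy $\sum_j|\gamma_j|\ge\dist(u,v)/4$. By Eq.~\eqref{eq:pinned}, their sum is at most $e^{-\dist(u,v)/4}$ in absolute value. Cauchy's estimate gives Eq.~\eqref{eq:lemB}.

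\emph{Lower bound on the variance.} We condition on a sublattice, as is done for equilibrium fields \cite{DT}. Choose a set $\Lambda$ of sites at mutual distances greater than $2r$. Cover $[-3,\tau+3]$ by consecutive intervals $I$ of length 2. Let $\mathcal F$ record the trajectories of all sites outside $\Lambda$ and the full configuration at the endpoints of the intervals.

The path density is the initial probability times a product of jump rates and of survival factors, one for each site and interval. Each factor involves at most one \emph{piece}, that is, the trajectory of one site $i\in\Lambda$ during one interval $I$. So the pieces are independent given $\mathcal F$. Likewise each energy change in Eq.~\eqref{eq:W} involves at most one piece. Thus $W$ is a function of $\mathcal F$ plus a sum of terms $U_{i,I}$, each depending on $\mathcal F$ and on one piece. Consequently
\begin{equation}
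\sigma^2\ge\sum_{i\in\Lambda}\sum_I\big\langle\operatorname{Var}(U_{i,I}|\mathcal F)\big\rangle .
\end{equation}

Fix a pattern $x$ on the ball of radius $r$ about $i$. Consider the event that the ball shows $x$ at both ends of $I$ and that no site of the ball other than $i$ moves during $I$. This event is determined by $\mathcal F$. Its probability is at least $c$, because at most $qn_r$ prescribed moves create the pattern in the preceding unit of time, and the ball may then stay at rest.

On this event, the conditional density of the piece is proportional to the product of its jump rates times a survival factor between $c$ and 1. The normalizing constant is at most $C$. So the constant piece has probability at least $c$. The piece that makes a move $x\to y$ at time $s$ and undoes it at time $t>s$ has density at least $c$. The work of these two pieces differs by $[H_t-H_s]_x^y$.

A variance is half the mean squared difference of two independent copies. On our event, therefore,
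\begin{equation*}
\operatorname{Var}(U_{i,I}|\mathcal F)\ge c\sum_y\iint_{I\times I}\big([H_t-H_s]_x^y\big)^2\dd s\,\dd t .
\end{equation*}
Different patterns give disjoint events. Summing over them,
\begin{equation}
\sigma^2\ge c\sum_{i\in\Lambda}\sum_I\iint_{I\times I}\|H_t-H_s\|_i^2\,\dd s\,\dd t .
\end{equation}
The torus is a union of at most $(4r+1)^d$ sets such as $\Lambda$. Any two times with $|t-s|\le1$ lie in a common interval of the grid with even endpoints or of the grid with odd endpoints. Averaging over these choices gives $\sigma^2\ge cQ$.

\emph{The adiabatic remainder.} Subtracting from $H_s$ its value at the reference configuration changes neither $E$ nor the rates, and shifts $\K$ and $\K_\text{dyn}$ by the same linear term. By Eq.~\eqref{eq:tele} we may thus assume $V_s=\sum_iV_s^{[i]}$, with $|V_s^{[i]}|$ and $|\partial_sV_s^{[i]}|$ at most $qM$.

For frozen $s$ and real $z$, the Perron-Frobenius theorem gives
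\begin{equation*}
\lambda_s(z)=\lim_{n\to\infty}\frac1n\ln\Big\langle\exp\Big(z\int_0^nV_s(X_t)\,\dd t\Big)\Big\rangle .
\end{equation*}
By the Lemma, with $g_v=e^{C|z|}-1$, the functions in this sequence are analytic and bounded by $CN$ for $|z|\le c$. Vitali's theorem gives the analytic extension of $\lambda_s$, with the same bound.

Now fix $t=\tau s$ with $0<s<1$. For $\alpha\in[0,1]$ and small $\zeta$, consider the schedule
\begin{equation}
s(t')=\begin{cases}s+\alpha\,[\max(t',0)/\tau-s],&t'\le t,\\ s+\zeta,&t'>t.\end{cases}
\end{equation}
It interpolates between a frozen past at $\alpha=0$ and the true past at $\alpha=1$. At $\zeta=0$ its speed is at most $1/\tau$, so the Lemma applies. Start in equilibrium at time $-n$, and let $Z_n(\alpha,\zeta)$ be the mean of $\exp(z\int_{-n}^{t+n}V_{s(t')}\,\dd t')$ under this schedule.

Take $z$ real and $N$ fixed. The future contributes the factor
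\begin{equation*}
e^{n(\mathcal L+zV)}1=e^{n\lambda}\,[\pi(\phi)\phi+o(1)],
\end{equation*}
evaluated at $s+\zeta$. The remainder and its $\zeta$-derivative tend to zero, because $\lambda$ is a simple top eigenvalue of a $C^1$ family of finite matrices. Hence, at $\zeta=0$,
\begin{equation*}
\partial_\zeta\ln Z_n=n\,\partial_s\lambda_s+\partial_s\ln\pi_s(\phi_s)+\frac{\mu^\alpha(\partial_s\phi_s)}{\mu^\alpha(\phi_s)}+o(1),
\end{equation*}
where $\mu^\alpha$ is the tilted measure at time $t$. For $\alpha=1$ it equals $\mu_t$, since $V_0=0$. For $\alpha=0$ it becomes proportional to $\pi_s\phi_s$ as $n\to\infty$. Comparing with Eq.~\eqref{eq:E}, we obtain
\begin{equation}
\label{eq:Elim}
E(s,z)=\lim_{n\to\infty}\int_0^1\partial_\alpha\partial_\zeta\ln Z_n(\alpha,0)\,\dd\alpha .
\end{equation}

It remains to bound the integrand for complex $z$. The logarithm of the tilted path density is the sum of a past part, which depends on $\alpha$, and a future part, which depends on $\zeta$. Let $A$ and $B$ be their derivatives with respect to these parameters. The integrand is the covariance of $A$ and $B$ under the normalized tilted weight.

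Both $A$ and $B$ consist of a term $\partial_s\ln R$ for each jump and of time integrals of the derivatives of $zV^{[i]}$ and of the escape rates. In $A$ each term at time $t'$ is multiplied by $\partial_\alpha s(t')$, and $|\partial_\alpha s(t')|\le(t-t')/\tau$. The initial Gibbs state adds to $A$ the term $\beta s\sum_iV^{[i]}(X_{-n})$ and a constant, where $s\le(t+n)/\tau$.

Up to a constant, then, $A=\sum_uA_u$ and $B=\sum_vB_v$ are sums of local variables. Their slab indices satisfy $k_u\le k_t\le k_v$, where slab $k_t$ contains $t$. If $n_u$ is the number of rings in $u$, then
\begin{align*}
|A_u|&\le C(1+n_u)(1+k_t-k_u)/\tau,\\
|B_v|&\le C(1+n_v).
\end{align*}

Rescale $A_u$ and $B_v$ to variables $\hat A_u$ and $\hat B_v$ bounded by $1+n_u$ and $1+n_v$. Insert the factor $(1+z_1\hat A_u)(1+z_2\hat B_v)$ into $Z_n(\alpha,0)$. The mixed derivative of the logarithm at $z_1=z_2=0$ is their covariance. The Lemma applies with
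\begin{equation*}
g_{v'}=e^{C|z|}\,[1+\epsilon(1+n_{v'})]^2-1,
\end{equation*}
whose mean is at most $\eta$ when $|z|\le c$ and $\epsilon$ is a small constant. By Eq.~\eqref{eq:lemB},
\begin{equation}
|\operatorname{Cov}(A,B)|\le\frac C\tau\sum_{u,v}(1+k_t-k_u)\,e^{-\dist(u,v)/4}\le\frac{CN}\tau .
\end{equation}
The last step uses $\dist(u,v)\ge k_t-k_u$, the polynomial growth of the lattice of cells, and the fact that there are at most $N$ blocks.

The integrals in Eq.~\eqref{eq:Elim} are therefore analytic and bounded by $CN/\tau$ for $|z|\le c$, uniformly in $n$. They converge for real $z$. Vitali's theorem gives the required extension of $E$, with $|E|\le CN/\tau$.

\end{document}
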